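# Short proofs of Bavula's theorems on polynomial integro-differential operators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a field of characteristic zero and let $\otimes=\otimes_K$. On $P=K[x]$ let $\partial$ be differentiation, $\int$ integration from $0$, and $H=\partial x$, so that $x=\int H$. Throughout, $R$ is either of the algebras
$$\mathbb I_1=K\langle \partial,{\textstyle\int},H\rangle\ \subset\ \mathbb A_1=K\langle \partial,{\textstyle\int},H^{\pm1}\rangle .$$
Then $R_n=R^{\otimes n}\subset\operatorname{End}_K K[x_1,\dots,x_n]$ is the algebra $\mathbb I_n$ of integro-differential operators or the Jacobian algebra $\mathbb A_n$.

The main result of Bavula's paper [1] is the description of these algebras announced in its abstract. We prove all of it, in three parts. An *up-set* is a family of subsets of $[n]=\{1,\dots,n\}$ closed under taking supersets. For $S\subseteq[n]$ put $e_S=\prod_{i\in S}(1-\int_i\partial_i)$.

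**Theorem A (ideals).** *The map $J\mapsto U(J)=\{S: e_S\in J\}$ is a bijection from ideals of $R_n$ to up-sets. It takes sums to unions, and both products and intersections to intersections. Each ideal is generated by the $e_S$ it contains. Moreover:*

1. *$\mathbb I_n$ and $\mathbb A_n$ are ideal equivalent: restriction and extension are inverse bijections between their ideals, preserving sums, products and intersections.*
2. *Ideals commute, are idempotent and form a distributive lattice. Their number is the Dedekind number $\mathfrak d_n\le 2^{2^n}$.*
3. *The primes are the $2^n$ ideals $\mathfrak p_T=(e_{\{i\}}:i\in T)$, ordered as the subsets $T\subseteq[n]$. Thus $R_n$ is prime and catenary, has classical Krull dimension $n$, and has a unique maximal ideal $\mathfrak m=\mathfrak p_{[n]}$. Every proper ideal is uniquely a product of incomparable primes.*

We write wdim for weak dimension and gldim for left global dimension.

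**Theorem B (dimensions and the syzygy theorem).** *Let $A$ be a nonzero factor algebra of $R_n$. Then $\operatorname{wdim}A=\operatorname{gldim}A=n$. If $K$ is uncountable and $C\ne0$ is an algebra of at most countable dimension, then*
$$\operatorname{wdim}(A\otimes C)=n+\operatorname{wdim}C .$$
*If $C$ is also left Noetherian, the same formula holds for* gldim.

**Theorem C.** *$R_n$ is central, self-dual, and neither left nor right Noetherian. It is a generalized Weyl algebra, with the canonical form given by (6) below. The Gelfand–Kirillov dimensions of $\mathbb I_n$ and $\mathbb A_n$ are $2n$ and $3n$. The unit groups are*
$$\mathbb I_n^\times=K^\times\times(1+\mathfrak m)^\times,\qquad \mathbb A_n^\times\cong K^\times\times\bigl(\mathbb Z^{([n]\times\mathbb Z)}\ltimes(1+\mathfrak m)^\times\bigr).$$
*Both have centre $K^\times$ and contain an iterated semidirect product of $2^n-1$ copies of $\mathrm{GL}_\infty(K)$.*

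### Previous results

The proof of Theorem A in [1, §3] uses generalized Weyl algebra presentations to pass to invariant ideals in three commutative non-Noetherian algebras. It compares these ideals and then imports the ideal theory of $\mathbb A_n$ from [2].

For prime $A$, [1, §§6–7] gives $\operatorname{wdim}A=n$ and $n\le\operatorname{gldim}A\le2n$. It also gives the formula for $\operatorname{wdim}(A\otimes C)$ when $K$ is uncountable and algebraically closed and $C$ is finitely generated and Noetherian. The proofs use transfinite filtrations. They also quote the corresponding theorems for localized Weyl algebras, which go back to Roos [6] and Bavula [4].

The strongest later results I know are in [3]. There Bavula treats gldim for prime $A$ and wdim for all $A$. His tensor formulas again require $K$ uncountable and algebraically closed, and $C$ finitely generated and left Noetherian. The case $\operatorname{gldim}\mathbb I_1=1$ alone takes a section and uses a classification of $K[H]$-torsion simple modules.

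### What is new

We study $R\otimes C$ for an *arbitrary* algebra $C$, so that each induction removes one variable and the two families are treated together. Theorem A reduces to a short matrix-entry argument (Lemma 2). The weak dimension reduces to the fact that no proper nonzero ideal of $K[t]$ is shift-invariant. The global dimension reduces to solving a recurrence.

No result on $\mathbb I_n$, $\mathbb A_n$ or Weyl algebras is assumed. Theorem B also goes beyond the statements of [1, 3] described above. It covers gldim for non-prime factors and needs no algebraic closedness, and its wdim formula needs no Noetherian hypothesis.

The ideal $F$, the quotient $B$ and the sequence (4) below appear in [1]. Lemma 1 is the classical argument for central simple algebras. Gogić [5] studies the related question of ideals in a tensor product of two algebras that each have one nontrivial ideal. The resolution (3) is standard for skew Laurent rings [8, Ch. 7], and Lemma 5 uses Amitsur's counting trick [7].

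Besides elementary homological algebra, we use these textbook facts [8, 9]:

- Weak dimension is detected by Tor of pairs of cyclic modules. It is at most gldim, with equality for left Noetherian rings. Also $\operatorname{wdim}C[t]=\operatorname{wdim}C+1$.
- Tor commutes with central localization and field extension, and satisfies the Künneth formula over a field.
- Polynomial extensions, skew Laurent extensions and central localizations of left Noetherian rings are left Noetherian. Nonzero left Noetherian rings have invariant basis number.

## 2. One variable

In the basis $v_k=x^{k-1}/(k-1)!$, $k\ge1$, of $P$ we have
$$\partial v_k=v_{k-1}\quad(v_0=0),\qquad {\textstyle\int} v_k=v_{k+1},\qquad Hv_k=kv_k .$$
So $R$ consists of band matrices. With $e=1-\int\partial$, it contains all the matrix units $e_{ij}=\int^{i-1}e\,\partial^{j-1}$. Let $F$ be their span.

Put $D=K[t]$ if $R=\mathbb I_1$, and $D=K[t,(t+j)^{-1}:j\in\mathbb Z]$ if $R=\mathbb A_1$. Let $(\tau f)(t)=f(t+1)$ and form the skew Laurent ring
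$$B=\bigoplus_{m\in\mathbb Z}z^mD,\qquad fz=z\,\tau(f).$$
Applying words in the generators to $v_k$ shows that each $r\in R$ satisfies
$$rv_k=\sum_m f_m(k)\,v_{k+m}\qquad\text{for all large }k,\tag{1}$$
with unique $f_m\in D$, almost all zero. The *symbol* $\pi(r)=\sum z^mf_m$ is a homomorphism $R\to B$ with kernel $F$. It sends $\int,\partial,H$ to $z,z^{-1},t$. It is onto, since in the Jacobian case $(t+j)^{-1}=z^{-j}t^{-1}z^j$. Thus $R/F=B$. Write $B_n=B^{\otimes n}$.

The operator $\tau-1$ lowers the degree of a nonconstant polynomial by exactly one. Hence
$$\text{every nonzero $\tau$-stable ideal of $K[t]$ contains }1.\tag{2}$$

**Lemma 1.** *For any vector space $W$, every $B$-subbimodule $L$ of $B\otimes W$ equals $B\otimes W'$ for a subspace $W'\subseteq W$.*

*Proof.* The operator $[t,-]$ acts on $z^mD$ by the scalar $m$. So a nonzero ideal of $B$ meets $D$, hence $K[t]$, nontrivially, and contains $1$ by (2). Likewise a central element lies in $D$ and is $\tau$-invariant, hence constant. Thus $B$ is simple with centre $K$.

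Factor out $B\otimes W'$, where $W'=\{w:1\otimes w\in L\}$, so that we may assume $W'=0$. If $L\ne0$, choose $0\neq u=\sum b_i\otimes w_i\in L$ with the fewest terms. The $w_i$ are independent, and by simplicity we may take $b_1=1$. Every commutator $[b,u]$ with $b\in B$ has fewer terms, so it vanishes. Then all $b_i$ lie in $K$, contradicting $W'=0$. ∎

## 3. Proof of Theorem A

**Lemma 2.** *For any algebra $C$, every ideal $J$ of $R\otimes C$ has the form $F\otimes\mathfrak b+R\otimes\mathfrak a$ for ideals $\mathfrak a\subseteq\mathfrak b$ of $C$.*

*Proof.* Let $\mathfrak b=\{c:e\otimes c\in J\}$, an ideal of $C$. View $u\in J$ as a matrix $(u_{ij})$ over $C$. Since $e_{1i}ue_{j1}=e\otimes u_{ij}$, all its entries lie in $\mathfrak b$. So $u$ vanishes in $R\otimes(C/\mathfrak b)$, and
$$F\otimes\mathfrak b\subseteq J\subseteq R\otimes\mathfrak b .$$
By Lemma 1, the subbimodule $J/(F\otimes\mathfrak b)$ of $B\otimes\mathfrak b$ is $B\otimes\mathfrak a$ for a subspace $\mathfrak a\subseteq\mathfrak b$. Thus $J=F\otimes\mathfrak b+R\otimes\mathfrak a$, and $\mathfrak a=\{c:1\otimes c\in J\}$ is an ideal. ∎

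The ideal $I_S$ of $R_n$ generated by $e_S$ is the tensor product with $F$ in the positions of $S$ and $R$ elsewhere. By Lemma 2 and induction on $n$, every ideal is a sum of ideals $I_S$.

Choose a vector space decomposition $R=F\oplus G$ with $1\in G$. Let $G_T$ be the tensor product with $F$ in the positions of $T$ and $G$ elsewhere. Then
$$R_n=\bigoplus_TG_T,\qquad I_S=\bigoplus_{T\supseteq S}G_T,\qquad 0\ne e_S\in G_S .$$
So the ideals are exactly the spaces $J=\bigoplus_{T\in U}G_T$ with $U$ an up-set, and then $U=U(J)$. This proves the bijection and the claims about sums and intersections. The claim about products follows from $I_SI_T=I_{S\cup T}$.

The elements $e_S$ are the same in $\mathbb I_n$ and $\mathbb A_n$, which gives part 1. Part 2 follows because up-sets correspond, through their minimal members, to antichains, and $\mathfrak d_n$ counts antichains by definition.

For part 3, note that $U(\mathfrak p_T)=\{S:S\cap T\neq\emptyset\}$. Hence
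$$J\subseteq\mathfrak p_T\iff [n]\setminus T\notin U(J).$$
It follows that $\mathfrak p_T$ is prime. It also follows that each proper ideal $J$ is the intersection, hence the product, of the $\mathfrak p_T$ containing it. So there are no other primes. Deleting redundant factors writes $J$ as a product of incomparable primes, and the factors in any such product are exactly the minimal primes over $J$. The remaining assertions are read off from the lattice of subsets of $[n]$. ∎

## 4. Weak dimension

Every nonzero factor algebra $A$ of $R_n$ maps onto $R_n/\mathfrak m=B_n$.

**Lemma 3.** *Every factor algebra of $R_n$ is left and right flat over $R_n$. For $d=\operatorname{wdim}$ or $\operatorname{gldim}$, any nonzero factor $A$ and any algebra $C$,*
$$d(B_n\otimes C)\le d(A\otimes C)\le d(R_n\otimes C).$$

*Proof.* Let $\varepsilon_{S,N}$ have $e_{11}+\dots+e_{NN}$ in the positions of $S$ and $1$ elsewhere. For an ideal $J$, the elements
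$$q_N=1-\prod_{S\in U(J)}(1-\varepsilon_{S,N})$$
are increasing idempotents in $J$, and $J=\bigcup_N R_nq_N=\bigcup_N q_NR_n$. So $R_n/J$ is a direct limit of projective modules on either side, hence flat.

The images of such idempotents show in the same way that both surjections $R_n\otimes C\to A\otimes C\to B_n\otimes C$ are flat. For a flat surjection $\Lambda\to\Gamma$, the functor $\Gamma\otimes_\Lambda-$ turns a flat (or projective) $\Lambda$-resolution of a $\Gamma$-module into a flat (or projective) $\Gamma$-resolution of the same module. ∎

Write $C(t)=K(t)\otimes C$, and similarly for several variables. Note that $\operatorname{wdim}C\le\operatorname{wdim}C(t)$.

We recall the standard resolution. Let $E$ be $D\otimes C$ or $C(t)$, with $\tau$ acting trivially on $C$. Let $N$ be a module over $\Gamma=E[z^{\pm1};\tau]$. The sequence
$$0\to\Gamma\otimes_EN\xrightarrow{\,1-\theta\,}\Gamma\otimes_EN\to N\to0,\qquad\theta(\gamma\otimes u)=\gamma z\otimes z^{-1}u,$$
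is exact. Indeed, $z^m\otimes u\mapsto(z^mu)Z^m$ identifies $\Gamma\otimes_EN$ with $N[Z^{\pm1}]$, and the two maps with multiplication by $1-Z$ and evaluation at $Z=1$.

Take a projective $E$-resolution $Q\to N$. Lift the action of $z^{-1}$ to a chain map $\varphi:Q\to Q$ with $\varphi(sq)=\tau(s)\varphi(q)$ for $s\in E$. Since $\Gamma$ is free over $E$, the complex
$$\operatorname{Cone}\bigl(1-\theta:\Gamma\otimes_EQ\to\Gamma\otimes_EQ\bigr),\qquad\theta(\gamma\otimes q)=\gamma z\otimes\varphi(q),\tag{3}$$
is a projective $\Gamma$-resolution of $N$.

**Lemma 4.** *For every algebra $C$, $\ \operatorname{wdim}(R\otimes C)\le1+\operatorname{wdim}C(t)$.*

*Proof.* Assume $d=\operatorname{wdim}C(t)$ is finite. Put $\Lambda=R\otimes C$, $\Gamma=B\otimes C$ and $E=D\otimes C$.

For a right $\Gamma$-module $X$ and a left $\Gamma$-module $N$, let $T_i=\operatorname{Tor}^E_i(X,N)$. By (3) there is an exact sequence
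$$T_{d+2}\to\operatorname{Tor}_{d+2}^\Gamma(X,N)\to T_{d+1}\xrightarrow{\,1-\theta\,}T_{d+1}.$$
Here $T_{d+2}=0$, because $E$ is a central localization of $C[t]$. The $K[t]$-module $T_{d+1}$ is torsion, because its localization is a $\operatorname{Tor}_{d+1}$ over $C(t)$. Since $\theta(fu)=\tau(f)\theta(u)$, the annihilator in $K[t]$ of a $\theta$-fixed element is nonzero and $\tau$-stable. By (2), that element is zero. Hence $\operatorname{wdim}\Gamma\le d+1$.

Now let $M$ be a $\Lambda$-module. The matrix units identify $P\otimes eM$ with $FM$, by $v_k\otimes u\mapsto e_{k1}u$. So we have an exact sequence
$$0\to P\otimes eM\to M\to M/FM\to0.\tag{4}$$
The functor $P\otimes-=\Lambda e\otimes_C-$ is exact and preserves flatness, so the left term has flat dimension at most $\operatorname{wdim}C\le d$. The right term is a $\Gamma$-module and $\Gamma$ is flat over $\Lambda$, so it has flat dimension at most $d+1$. ∎

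Extending scalars takes $R$ to the corresponding algebra over the larger field. We can therefore apply Lemma 4 successively over $K$, $K(t_1)$, $K(t_1,t_2)$, and so on. With Lemma 3 this gives all but the first inequality in
$$n+\operatorname{wdim}C\le\operatorname{wdim}(B_n\otimes C)\le\operatorname{wdim}(A\otimes C)\le n+\operatorname{wdim}C(t_1,\dots,t_n),\tag{5}$$
where $C\ne0$ is arbitrary. For the first, note that $b=z-1$ is a nonzero nonunit of the domain $B$. So
$$\operatorname{Tor}_1^B(B/bB,B/Bb)=\ker(b:B/Bb\to B/Bb)$$
contains the nonzero class of $1$, and the Künneth formula gives the inequality.

Taking $C=K$ in (5) gives $\operatorname{wdim}A=n$. The wdim formula in Theorem B follows from (5) and $n$ applications of the next lemma.

**Lemma 5.** *If $K$ is uncountable and $\dim_KC$ is at most countable, then $\operatorname{wdim}C(t)=\operatorname{wdim}C$.*

*Proof.* Assume $d=\operatorname{wdim}C$ is finite. Given cyclic right and left $C(t)$-modules, let $X$ and $M$ be the $C[t]$-submodules generated by their generators. It suffices to show that $T=\operatorname{Tor}_{d+1}^{C[t]}(X,M)$ has zero image in $K(t)\otimes_{K[t]}T$. Computing with a free resolution of countable rank shows that $\dim_KT$ is at most countable.

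For $\lambda\in K$, the element $s=t-\lambda$ acts injectively on $X$ and $M$. This gives an exact sequence
$$T\xrightarrow{\,s\,}T\to\operatorname{Tor}_{d+1}^{C[t]}(X,M/sM)=\operatorname{Tor}^C_{d+1}(X/Xs,M/sM)=0 .$$
So the image of $T$ is stable under every $(t-\lambda)^{-1}$. If it contained some $u\ne0$, it would contain the uncountably many $K$-independent elements $(t-\lambda)^{-1}u$. ∎

## 5. Global dimension

This section proves $\operatorname{gldim}A=n$, which sharpens the bound $2n$ of [1].

**Lemma 6.** *For every algebra $C$,*
$$\operatorname{gldim}(R\otimes C)\le\max\{\operatorname{gldim}(B\otimes C),\ 1+\operatorname{gldim}C(t)\}.$$

*Proof.* Assume $g=\operatorname{gldim}C(t)$ is finite. Then $\operatorname{gldim}C\le g$, because $C(t)$ is free over $C$ and each $C$-module $V$ is a summand of $K(t)\otimes V$.

We bound injective dimensions over $\Lambda=R\otimes C$. Restriction along a right flat ring homomorphism preserves injective left modules. So in (4), $\operatorname{id}_\Lambda(M/FM)\le\operatorname{gldim}(B\otimes C)$. It remains to prove $\operatorname{id}_\Lambda(P\otimes V)\le g+1$ for every $C$-module $V$.

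Embed $P\otimes V=\bigoplus_{k\ge1}V$ in $\widehat V=\prod_{k\ge1}V$, on which $R$ acts by its band matrices. The $e_{1k}$ form a $C$-basis of $e\Lambda$, so $\widehat V=\operatorname{Hom}_C(e\Lambda,V)$. This functor of $V$ is exact. It preserves injectives, being right adjoint to the exact functor $M\mapsto eM$. Thus $\operatorname{id}_\Lambda\widehat V\le g$, and it suffices to prove $\operatorname{id}_\Lambda Y\le g$ for
$$Y=\widehat V/(P\otimes V).$$

A rational function $f$ acts on $Y$ by multiplying the $k$th term by $f(k)$ for large $k$, and $z$ acts by $(zy)(k+1)=y(k)$. So $Y$ is a module over $\Gamma'=E[z^{\pm1};\tau]$ with $E=C(t)$. Moreover $\Gamma'=K(t)\otimes_D(B\otimes C)$ is right flat over $B\otimes C$, hence over $\Lambda$. It therefore suffices to show that $\operatorname{Ext}_{\Gamma'}^{g+1}(N,Y)=0$ for every $\Gamma'$-module $N$.

Use (3) with $Q$ of length at most $g$. This Ext group is then a quotient of the cokernel of
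$$\operatorname{Hom}_E(Q_g,Y)\to\operatorname{Hom}_E(Q_g,Y),\qquad \psi\mapsto \psi-z\,\psi\varphi .$$
We show that this map is onto. After adding a summand on which $\varphi=0$, we may assume that $Q_g$ is free, with basis $(q_i)$. Write $\varphi(q_i)=\sum_js_{ij}q_j$, a finite sum for each $i$.

Given $h_i\in Y$, we must solve $y_i=h_i+z\sum_js_{ij}y_j$ in $Y$. Represent each $h_i$ by a sequence. Let $s_{ij}(k)\in C$ be the value of $s_{ij}$ at $t=k$, taken to be $0$ at its finitely many poles. Then the recursion
$$y_i(1)=0,\qquad y_i(k+1)=h_i(k+1)+\sum_js_{ij}(k)\,y_j(k)$$
defines a solution. ∎

We claim that, over every ground field of characteristic zero and for every left Noetherian $C\ne0$,
$$\operatorname{gldim}(R_m\otimes B_{n-m}\otimes C)\le n+\operatorname{wdim}C(t_1,\dots,t_n)\qquad(0\le m\le n).$$
For $m=0$ the ring is left Noetherian, so (5) applies. For $m>0$, apply Lemma 6 to the first factor. The two resulting rings are the case $(m-1,n)$ over $K$, and the case $(m-1,n-1)$ over $K(t)$ with coefficient algebra $C(t)$. Induction on $m$ proves the claim.

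Taking $m=n$ and using Lemma 3 and (5), we obtain
$$n+\operatorname{gldim}C\le\operatorname{gldim}(A\otimes C)\le n+\operatorname{wdim}C(t_1,\dots,t_n).$$
The case $C=K$ and Lemma 5 complete the proof of Theorem B. ∎

## 6. Proof of Theorem C

**Centres, duality and chain conditions.** The algebra $R_n$ contains all the matrix units $e_{\alpha\beta}$ of $P^{\otimes n}$, and each $1+e_{\alpha\beta}$ is a unit. An operator commuting with all of them is scalar. So $R_n$ has centre $K$ and $R_n^\times$ has centre $K^\times$.

Transposition interchanges $\partial_i$ and $\int_i$ and fixes $H_i$, so $R_n\cong R_n^{\rm op}$. It fixes every $e_S$, hence every ideal, so each factor algebra also has equal left and right global dimensions.

The ideal $F^{\otimes n}$ is the infinite direct sum of its columns, and also of its rows. So $R_n$ is neither left nor right Noetherian.

**Canonical form.** Let $\Delta$ be the algebra of diagonal matrices in $R$. By §2, it consists of the sequences that agree with some $f\in D$ for large $k$.

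Each generator of $R$ is supported on one diagonal, so $R$ is the direct sum of its diagonals. An element $r$ on the $m$th subdiagonal is uniquely $\int^md$ with $d\in\Delta$, namely $d=\partial^mr$. Transposing handles the superdiagonals. Thus
$$R=\bigoplus_{m>0}{\textstyle\int^m}\Delta\ \oplus\ \Delta\ \oplus\ \bigoplus_{m>0}\Delta\,\partial^m,\qquad\text{with unique coefficients in }\Delta.\tag{6}$$

Put $\sigma(d)=\int d\,\partial$. The generalized Weyl algebra $\Delta(\sigma,1)$ is generated by $\Delta,X,Y$ subject to
$$YX=1,\quad XY=\sigma(1),\quad Xd=\sigma(d)X,\quad dY=Y\sigma(d).$$
It maps onto $R$ by $X\mapsto\int$, $Y\mapsto\partial$. For $d'=\partial d\int\in\Delta$ we have $\sigma(d')=d\sigma(1)$, so the relations imply
$$dX=Xd',\qquad Yd=d'Y,\qquad XdY=\sigma(d).$$
Hence $\Delta(\sigma,1)$ is spanned by the $X^m\Delta$ and $\Delta Y^m$, and the map is injective by (6). Tensor powers give the presentation and the canonical form for $R_n$.

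**Growth.** Let $c=2$ for $\mathbb I_1$ and $c=3$ for $\mathbb A_1$. Let $W_N$ be the span of the words of length at most $N$ in the generators of $R$.

Such a word has symbol $z^mf$ with $|m|\le N$. Here $f$ is a product of at most $N$ factors $t+j$, or $(t+j)^{\pm1}$ in the Jacobian case, with $|j|\le N$. Partial fractions give $\dim\pi(W_N)=O(N^c)$. For these words (1) holds for all $k>N$, so $W_N\cap F$ is supported in a $2N\times N$ block. Thus $\dim W_N=O(N^c)$.

Conversely, $\pi(W_{3N})$ contains $N^c$ independent elements: the $z^mt^j$, respectively the $z^m(t+i)^{-j}=z^{m-i}t^{-j}z^i$, with $1\le i,j,m\le N$. So $\dim W_N$ has order exactly $N^c$. The corresponding space for $R_n$ lies between $W_{\lfloor N/n\rfloor}^{\otimes n}$ and $W_N^{\otimes n}$, and therefore $\operatorname{GK}R_n=cn$.

**Units.** Since $B_n$ is a $\mathbb Z^n$-graded domain, its units are homogeneous. So the image in $B_n$ of a unit $u\in R_n$ is $z^\alpha f$ with $f\in(D^{\otimes n})^\times$. We show that $\alpha=0$ by the usual index argument.

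Put $C=B_{n-1}$. The image of $u$ in $R\otimes C$ is an automorphism of the free right $C$-module $\bigoplus_kv_kC$. It sends $v_kC$ into $v_{k+\alpha_1}C$ for large $k$. So for large $N$ it sends
$$\bigoplus_{k\le N}v_kC\ \text{ into }\bigoplus_{k\le N+\alpha_1}v_kC\qquad\text{and}\qquad\bigoplus_{k>N}v_kC\ \text{ into }\bigoplus_{k>N+\alpha_1}v_kC .$$
Hence $C^N\cong C^{N+\alpha_1}$, and $\alpha_1=0$ because $C$ is Noetherian. By symmetry $\alpha=0$.

We thus have a homomorphism $R_n^\times\to(D^{\otimes n})^\times$ with kernel $(1+\mathfrak m)^\times$. For $\mathbb I_n$ the target is $K^\times$. For $\mathbb A_n$ it is $K^\times$ times the free abelian group on the $t_i+j$. These generators lift to commuting diagonal units: in the $i$th factor, take $H+j$ and replace its zero diagonal entry, if there is one, by $1$. In both cases the homomorphism is onto and splits, which gives the stated formulas.

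Finally, $(K+F)^{\otimes n}=\bigoplus_SF_S$, where $F_S$ has $F$ in the positions of $S$ and $K$ elsewhere. We have $F_SF_T\subseteq F_{S\cup T}$, and $F_S\cong M_\infty(K)$ for $S\ne\emptyset$. List the nonempty subsets $S_1,S_2,\dots$ in order of decreasing size, and put $L_j=F_{S_1}\oplus\dots\oplus F_{S_j}\subseteq\mathfrak m$. Then $L_{j-1}$ is an ideal of $L_j$ with complementary subalgebra $F_{S_j}$. Hence
$$(1+L_j)^\times\cong\mathrm{GL}_\infty(K)\ltimes(1+L_{j-1})^\times\qquad(1\le j\le2^n-1),$$
which gives the required subgroup. ∎
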